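\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\height}{ht}
\def\seg{\mathbin{\#}}
\def\lotimes{\otimes^{\mathrm L}}
\def\RG{\mathrm{R}\Gamma}
\def\RcHom{\mathrm{R}\mathcal{H}om}
\def\Db{\mathrm{D^b}}
\def\Kb{\mathrm{K^b}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\D{\mathscr{D}}
\def\T{\mathscr{T}}
\def\U{\mathscr{U}}
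\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[NCCRs for Segre products beyond positive gradings]{Non-commutative crepant resolutions for Segre products\\ beyond positive gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 14A22, 14M15, 16E35, 16S38, 19D35}
\keywords{Segre product, non-commutative crepant resolution, CT module, silting reduction, algebraic $K$-theory, weighted Grassmannian}

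\begin{document}
\begin{abstract}
Hanihara proved that the Segre product of two graded Gorenstein rings with the same $a$-invariant has a non-commutative crepant resolution (NCCR) if both factors have NCCRs with positively graded endomorphism rings. We weaken the hypothesis on each factor. For the first, only the successive layers of the endomorphism ring have to be positively graded. The second needs no NCCR, only a suitable tilting sheaf on its $\Proj$.
Next we use $K$-theory to show that one indecomposable layer need not be checked. Hence, over an algebraically closed field, positivity can be dropped for an NCCR of the first factor with at most one summand of higher rank.
Finally, we show that the cone over $\Gr(m,n)$, with $m$ and $n$ coprime, satisfies our hypothesis for all weights, although for some weights none of its NCCRs has a positively graded endomorphism ring.
\end{abstract}

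\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Non-commutative crepant resolutions for Segre products}
Let $R$ be a Gorenstein normal domain. Following Van den Bergh \cite{VdB}, a non-zero reflexive $R$-module $M$ is a \emph{non-commutative crepant resolution} (NCCR) if $\End_R(M)$ is a maximal Cohen-Macaulay module and a ring of finite global dimension. The NCCRs having $R$ as a direct summand are the \emph{CT modules} of \cite{IW1}. A basic problem is to find operations on rings which preserve the existence of such modules.

We work over a perfect field $k$. By a \emph{Gorenstein cone} we mean a finitely generated graded Gorenstein normal domain $R=\bigoplus_{i\geq0}R_i$ with $R_0=k$ and $\dim R\geq2$. A graded vector space is \emph{positively graded} if it vanishes in negative degrees, and we call a graded NCCR \emph{positive} if its endomorphism ring is positively graded.

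Let $R'$ and $R''$ be Gorenstein cones with the same $a$-invariant $-p<0$, and let
\[ R'\seg R''=\bigoplus_{i\geq0}R'_i\otimes R''_i \]
be their Segre product. Hanihara \cite[Theorem 3.9]{Ha}, extending work of Higashitani--Nakajima \cite{HiN} on polynomial rings, proved that if $M'$ and $M''$ are positive NCCRs of $R'$ and $R''$, then $\bigoplus_{l=0}^{p-1}M'(l)\seg M''$ is an NCCR of $R'\seg R''$. Positivity is essential for this formula, since maps of negative degree contribute to the intermediate local cohomology of the Segre product. We shall see that it also cannot be arranged by choosing another NCCR.

We replace the two positive NCCRs by two different weaker structures. On the first factor we allow maps of negative degree, provided that they disappear when the summands are removed one after another.

\begin{Def}\label{strat}
Let $M=M_1\oplus\cdots\oplus M_r$ be a decomposition of a finitely generated graded module over a Gorenstein cone, and put $M_{<i}=M_1\oplus\cdots\oplus M_{i-1}$. The \emph{$i$-th layer} is $\LL_i=\bigoplus_{j}\LL_i^j$, where
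\[ \LL_i^j=\Hom_{\Kb(\add M)/\Kb(\add M_{<i})}(M_i,M_i[j]). \]
Each $\LL_i^j$ inherits a grading from $M$. We say that $M$ is \emph{positively stratified} if it has a decomposition for which every $\LL_i^j$ is positively graded.
\end{Def}

The summands $M_i$ need not be indecomposable, and the case $r=1$ is Hanihara's condition. In general $\LL_i^0$ is the ring of endomorphisms of $M_i$ modulo those factoring through $\add M_{<i}$.

On the second factor we only ask for an NCCR away from the vertex. For a graded ring $B$, let $\qgr B$ be the category of finitely generated graded modules modulo those of finite length.

\begin{Def}\label{sheaf}
Let $R''$ be a Gorenstein cone with punctured spectrum $U$, let $N\neq0$ be a graded reflexive $R''$-module, and put $B=\End_{R''}(N)$. We call $N$ a \emph{positive tilting sheaf} if the following hold.
\begin{itemize}
\item[(N1)] $N_\q$ is an NCCR of $R''_\q$ for every $\q\in U$.
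\item[(N2)] $H^q(U,B)_n=0$ for all $q>0$ and $n\geq0$.
\item[(N3)] In $\Db(\qgr B)$, every $B(l)$ is obtained from $B$ by suspensions, cones and direct summands.
\end{itemize}
\end{Def}

Every positive NCCR gives a positive tilting sheaf, and so do Kapranov's bundles on Grassmannians and quadrics (Section \ref{sheaves}). Our main result is the following.

\begin{Thm}[Theorem \ref{main}]\label{imain}
Let $R'$ and $R''$ be Gorenstein cones with the same negative $a$-invariant. If $R'$ has a positively stratified NCCR and $R''$ has a positive tilting sheaf, then $R'\seg R''$ has a positively stratified NCCR.
\end{Thm}

There is a version for CT modules, and the theorem can be iterated. It contains Hanihara's theorem on NCCRs and CT modules (Remark \ref{recover}). When $R'$ is a polynomial ring and $R''$ is the cone over a smooth variety, the existence of an NCCR is essentially a case of the recent construction of Hanihara--Nakajima \cite{HaN}, who pull back tilting bundles to total spaces of vector bundles.

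In \cite{Ha} and \cite{HaN} the hypotheses ensure that a natural generator has no self-extensions. Our generator does have self-extensions in general, and we remove them one layer at a time. The tool for this is the silting reduction of Iyama--Yang \cite{IY}. Its forerunner is the use of universal extensions to kill $\Ext^1$, as in \cite{HP,SV}.

\subsection{Automatic positivity}
Finite global dimension imposes a relation among the layers, so that they need not all be examined.

\begin{Thm}[Theorem \ref{free}]\label{ifree}
Suppose that $k$ is algebraically closed. Let $M=M_1\oplus\cdots\oplus M_r$ be a graded NCCR of a Gorenstein cone, and let $i$ be an index such that $M_i$ is indecomposable. If all the layers other than $\LL_i$ are positively graded, then so is $\LL_i$.
\end{Thm}

This gives a class of NCCRs for which no condition on the degrees of maps remains.

\begin{Cor}[Corollary \ref{rank}]
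Suppose that $k$ is algebraically closed, and let $R_1,\ldots,R_t$ be Gorenstein cones with the same negative $a$-invariant. Assume that $R_1$ has a graded NCCR with at most one indecomposable summand of rank $>1$, and that $R_2,\ldots,R_t$ have positive tilting sheaves. Then $R_1\seg\cdots\seg R_t$ has an NCCR.
\end{Cor}

\subsection{Weighted Grassmannians}
The last result shows that positively stratified NCCRs exist over strictly more graded rings than positive ones.

\begin{Thm}[Theorems \ref{Gr} and \ref{no}]
Let $2\leq m\leq n-2$ be coprime integers, and let $R$ be the Pl\"ucker algebra of $\Gr(m,n)$ over $\C$. Grade it by $\deg p_I=\sum_{i\in I}a_i$, where $a_1,\ldots,a_n$ are rational numbers making all these degrees positive integers.
\begin{enumerate}
\item For every such grading, $R$ has a positively stratified CT module.
\item For a suitable grading, with generators in degrees $1$, $3$ and $5$, the ring $R$ has no positive NCCR.
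\end{enumerate}
\end{Thm}

We obtain in this way Segre products which have a CT module although one factor has no positive NCCR and the other has no NCCR at all (Example \ref{both}).

The ideal statement would be that $R'\seg R''$ has an NCCR whenever both factors have graded NCCRs and the same negative $a$-invariant. We neither prove nor disprove it. In particular, we do not know whether every Gorenstein cone with an NCCR has a positively stratified one, and we do not treat the case where both factors are only assumed to have positively stratified NCCRs.

\section{Preliminaries on Segre products}\label{prelim}
Unadorned tensor products are over $k$. In a category with a degree shift $(1)$, we write $\Hom(X,Y)$ for the graded space of morphisms $X\to Y(n)$, $n\in\Z$, and the subcategories $\add X$ and $\thick X$ are understood to be closed under degree shift.

We use two standard facts about a reflexive module $M$ over a Gorenstein normal domain $R$; see \cite[Section 2]{IW1}. First, the trace gives a bimodule isomorphism $\End_R(M)\simeq\Hom_R(\End_R(M),R)$, which has degree $0$ in the graded case. Second, if $M$ is an NCCR, then $\End_R(M)$ has global dimension $\dim R$.

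Fix Gorenstein cones $(R',\m')$ and $(R'',\m'')$ of dimensions $d'$ and $d''$, with the same $a$-invariant $-p<0$. The ring $S=R'\otimes R''$ is a $\Z^2$-graded Gorenstein normal domain. For a $\Z^2$-graded space $E$ put $E_\Delta=\bigoplus_nE_{(n,n)}$, so that $X\seg Y=(X\otimes Y)_\Delta$. By Goto--Watanabe \cite[Theorems 4.2.3, 4.3.1]{GW}, the ring $R=S_\Delta$ is a Gorenstein cone of dimension $d=d'+d''-1$ and $a$-invariant $-p$. Let $\m$ be its graded maximal ideal, and put
\[ U=\Spec R''\setminus\{\m''\},\qquad V=\Spec R'\times U. \]
Let $\coh V$ be the category of $\Z^2$-graded coherent sheaves on $V$. It is the quotient of $\md^{\Z^2}S$ by the modules killed by a power of $\m''$, and we use the same symbol for a module and its sheaf. Consider the functor $\Phi=\RG(V,-)_\Delta$. A \v{C}ech complex for $U$ shows that
\begin{equation}\label{kunneth}
\Phi(X\otimes Y)=X\seg\RG(U,Y)
\end{equation}
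for bounded complexes $X$ and $Y$ of graded modules over $R'$ and $R''$. The only higher cohomology of $R''$ on $U$ is $H^{d''-1}(U,R'')$, which lies in degrees $\leq-p$. Thus $\Phi(S)=R$.

\begin{Prop}\label{duality}
Let $E\in\Db(\coh V)$ and $E^\vee=\RcHom_V(E,S)$. Then $\Phi(E)\in\Db(\md^\Z R)$, and $\Phi(E^\vee)\simeq\RHom_R(\Phi(E),R)$.
\end{Prop}
\begin{proof}
The cup product with values in $\Phi(S)=R$ gives a natural morphism $\Phi(E^\vee)\to\RHom_R(\Phi(E),R)$. All the functors involved have finite cohomological amplitude. By truncating a free resolution, we may therefore assume $E=S(a,b)$ in both assertions. By \eqref{kunneth}, the cohomology of $\Phi(E)$ then consists of the finitely generated module $R'(a)\seg R''(b)$ and a finite dimensional space. This proves the first assertion.

By local duality over $R$, the second assertion says that the pairing
\[ H^j\Phi(E^\vee)_n\otimes H^{d-j}(\RG_\m\Phi(E))_{-p-n}\longrightarrow H^d_\m(R)_{-p}=k \]
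is perfect for all $j$ and $n$. The ideals $\m S$ and $\m'S$ have the same zero locus in $V$. Hence
\[ \RG_\m\Phi(E)=\Phi(\RG_{\m'}E)=H^{d'}_{\m'}(R')(a)[-d']\seg\RG(U,R'')(b), \]
and in particular $H^d_\m(R)_{-p}=H^{d'}_{\m'}(R')_{-p}\otimes H^{d''-1}(U,R'')_{-p}$. Under these identifications our pairing is the tensor product of the multiplication maps
\begin{align*}
R'_{n-a}\otimes H^{d'}_{\m'}(R')_{-p-n+a}&\longrightarrow H^{d'}_{\m'}(R')_{-p},\\
H^j(U,R'')_{n-b}\otimes H^{d''-1-j}(U,R'')_{-p-n+b}&\longrightarrow H^{d''-1}(U,R'')_{-p}.
\end{align*}
Both are perfect by local duality over $R'$ and $R''$.
\end{proof}

We also need to know $S$ over the height one primes of $R$. The \emph{antidiagonal grading} of $S$ puts $S_{(i,j)}$ in degree $i-j$, so its degree $0$ part is $R$. Let $g$ be the greatest common divisor of all the degrees occurring in $R'$ or $R''$.

\begin{Lem}\label{codim}
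For each height one prime $\p$ of $R$ we have $S_\p=R_\p[u^{\pm1}]$, where $u$ has antidiagonal degree $g$.
\end{Lem}
\begin{proof}
Dividing all degrees by $g$, we may assume $g=1$. It is enough to find a homogeneous unit of degree $1$ in $S_\p$. If there is none, some prime number $\ell$ divides the degrees of all homogeneous units. Let $I'\subset R'$ and $I''\subset R''$ be the ideals generated by the homogeneous elements of degree prime to $\ell$. These elements are not units of $S_\p$, so $\p$ contains the kernel of $R\to(R'/I')\seg(R''/I'')$. The target thus has dimension at least $d-1\geq2$. Comparing the growth of Hilbert functions, we get $\height I'+\height I''\leq1$.

By symmetry we may assume $I''=0$. Then $\ell$ divides $p$. Since $g=1$ we have $I'\neq0$, so $I'$ lies in a graded prime $\q$ of height one. The ring $R'/\q$ is concentrated in degrees divisible by $\ell$. So is its canonical module $\Ext^1_{R'}(R'/\q,R'(-p))$, being dual to its top local cohomology. Now invert the homogeneous elements outside $\q$; their degrees are divisible by $\ell$. Then $\q$ is generated by a homogeneous element $x$, and the canonical module is generated in degree $p-\deg x$. Hence $\ell$ divides $\deg x$. Every non-zero homogeneous element of the localization is a unit times a power of $x$. It follows that $I'=0$, a contradiction.
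\end{proof}

\section{Non-commutative resolutions for Segre products}
This section proves Theorem \ref{imain}. After discussing the two hypotheses, we construct a triangulated category in which every silting object yields an NCCR, and then we build such an object from the layers.

\subsection{Layers}
Morphisms in the Verdier quotients we meet can be computed as follows.

\begin{Lem}\label{colim}
Let $\U$ be a thick subcategory of a triangulated category $\T$, and let $G=G^0\to G^1\to\cdots$ be morphisms with cones in $\U$. Suppose that for each $X\in\U$ we have $\Hom(X,G^s)=0$ for $s\gg0$. Then $\Hom_{\T/\U}(F,G)=\varinjlim_s\Hom_\T(F,G^s)$ for all $F\in\T$.
\end{Lem}
\begin{proof}
A morphism $G\to Z$ with cone in $\U$ has its fibre mapped to zero in $G^s$ for $s\gg0$, so $G\to G^s$ factors through $Z$. Hence every fraction $F\to Z\leftarrow G$ comes from some $F\to G^s$. A morphism $F\to G^s$ which vanishes in $\T/\U$ factors through an object of $\U$, so it vanishes in the colimit.
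\end{proof}

Let $M=M_1\oplus\cdots\oplus M_r$ be as in Definition \ref{strat}. Put $A=\End(M)$, and let $P_i=\Hom(M,M_i)$ be the corresponding projective right $A$-modules, so that $\Kb(\add M)=\Kb(\proj^\Z A)$. Successive right approximations give a complex
\[ Q_i=(\cdots\to Q_i^{-2}\to Q_i^{-1}\to P_i),\qquad Q_i^{-j}\in\add P_{<i}, \]
with $P_i$ in cohomological degree $0$, such that $\Hom_A(P_{<i},Q_i)$ is exact. Let $Q_i^{\geq-s}$ be its brutal truncation. The cohomology of $\Hom_A(P_{<i},Q_i^{\geq-s})$ is concentrated in cohomological degree $-s$, so Lemma \ref{colim} gives
\begin{equation}\label{layer}
\LL_i^j=H^j\Hom_A(P_i,Q_i).
\end{equation}
In particular each $\LL_i^j$ is a finitely generated module, and it vanishes for $j>0$.

\subsection{Positive tilting sheaves}\label{sheaves}
The first source of examples is the Beilinson-type generator of an Artin--Schelter regular algebra; compare \cite{MM}.

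\begin{Prop}\label{beilinson}
If $M''$ is a positive NCCR of $R''$, then $N=\bigoplus_{l=0}^{p-1}M''(-l)$ is a positive tilting sheaf.
\end{Prop}
\begin{proof}
Condition (N1) is clear. Put $\Ga=\End_{R''}(M'')$. Since $\Ga\simeq\RHom_{R''}(\Ga,R'')$, local duality shows that the higher cohomology of $\Ga$ on $U$ lies in degrees $\leq-p$. As $B$ is a sum of modules $\Ga(l)$ with $|l|<p$, we get (N2).

Let $P$ be the minimal projective resolution of $\Ga/\Ga_{>0}$. Its first term is $\Ga$, and the others are generated in degrees $\geq1$. We have $\RHom_\Ga(-,\Ga)=\RHom_{R''}(-,R'')$, so $\Hom_\Ga(P,\Ga)$ is, up to suspension, the minimal resolution of a finite length module concentrated in degree $-p$. Therefore the terms of $P$ are generated in degrees $\leq p$. Thus in $\Db(\qgr\Ga)$ the object $\Ga$ is built from $\Ga(-1),\ldots,\Ga(-p)$. Dualizing the corresponding resolution of left modules, we see that it is also built from $\Ga(1),\ldots,\Ga(p)$. By induction, any $p$ consecutive shifts of $\Ga$ build all the others. This is (N3).
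\end{proof}

\begin{Ex}\label{kapranov}
Suppose that $R''=\bigoplus_{n\geq0}H^0(X,\cO(n))$ for a smooth projective variety $X$ and an ample line bundle $\cO(1)$. If $\cE$ is a tilting bundle with $\Ext^{>0}_X(\cE,\cE(n))=0$ for all $n\geq0$, then $\bigoplus_nH^0(X,\cE(n))$ is a positive tilting sheaf.

Over $\C$ this applies to Kapranov's tilting bundles \cite{Ka}. For Grassmannians the vanishing follows from \eqref{bott} below. For a quadric of dimension $p\geq3$, take $\cE=\mathcal S\oplus\cO\oplus\cdots\oplus\cO(p-1)$, where $\mathcal S$ is the sum of the spinor bundles, normalized by $\mathcal S^*=\mathcal S(1)$. The bundles $\cO(n)$ and $\mathcal S(n)$ have no higher cohomology for $n>-p$. The vanishing of $\Ext^{>0}(\mathcal S,\mathcal S(n))$ for $n\geq0$ follows by induction from the exact sequence $0\to\mathcal S\to\cO^{\oplus}\to\mathcal S(1)\to0$.
\end{Ex}

\subsection{From silting objects to NCCRs}
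We keep the notation of Section \ref{prelim}. Let $M$ be any graded NCCR of $R'$, let $N$ be a positive tilting sheaf of $R''$, and put
\[ A=\End_{R'}(M),\qquad B=\End_{R''}(N),\qquad \La=A\otimes B=\End_S(M\otimes N). \]
Let $\D$ be the bounded derived category of $\Z^2$-graded coherent right $\La$-modules on $V$. We refer to these modules simply as \emph{sheaves}, and we take $(1,1)$ as the degree shift of $\D$. With our convention on graded morphisms,
\begin{equation}\label{hom}
\Hom_\D(F,F'[j])=H^j\Phi(\RcHom_\La(F,F')).
\end{equation}

\begin{Lem}\label{basic}
\begin{enumerate}
\item There is an integer $c$ such that $\Hom_\D(E,E'[j])=0$ for all sheaves $E,E'$ and all $j>c$.
\item $\bigoplus_j\Hom_\D(F,F'[j])$ is a finitely generated $R$-module for all $F,F'\in\D$.
\item For $F\in\D$, the complex $\Phi(\RcHom_\La(F,F))$ is isomorphic to its image under $\RHom_R(-,R)$.
\item $\D=\thick\La$.
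\end{enumerate}
\end{Lem}
\begin{proof}
For homogeneous $f\in\m''$, the rings $A$ and $B_f$ have global dimensions at most $d'$ and $d''$. As $k$ is perfect, each simple module over the module-finite algebra $A\otimes B_f$ is a summand of a tensor product of simple modules. So $A\otimes B_f$ has global dimension at most $d'+d''$. Now (1) and (2) follow from \eqref{hom} and Proposition \ref{duality}.

The sheaf $\La$ is Cohen-Macaulay on $V$ by (N1), so $\La^\vee\simeq\La$ as bimodules. Each $F\in\D$ is locally perfect over $\La$. Putting $F^*=\RcHom_\La(F,\La)$, we get $(F^*)^\vee\simeq F$ and
\[ \RcHom_\La(F,F)^\vee\simeq(F\lotimes_\La F^*)^\vee\simeq\RcHom_\La(F,(F^*)^\vee)\simeq\RcHom_\La(F,F). \]
Thus (3) follows from Proposition \ref{duality}.

By (N3), the sheaf $\La(a,b)=A(a)\otimes B(b)$ is built from $A(a)\otimes B(a)$, so it lies in $\thick\La$. By (1), every sheaf is a direct summand in $\D$ of a long enough brutal truncation of a free resolution. This proves (4).
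\end{proof}

An object $T$ is \emph{presilting} if $\Hom(T,T[j])=0$ for all $j>0$, and \emph{silting} if in addition $\thick T$ is the whole category. The next result adapts two known principles: silting objects over symmetric algebras are tilting \cite{AI}, and tilting complexes on crepant resolutions give NCCRs \cite{IW2}.

\begin{Prop}\label{silt}
Let $T\in\D$ be a silting object and $\Ga=\End_\D(T)$. Then $\D\simeq\Kb(\proj^\Z\Ga)$, and there is a graded NCCR $L$ of $R$ such that $\End_R(L)$ is a direct factor of the graded ring $\Ga$. The module $L$ depends additively on $T$, and a summand $\Hom_{R'}(M,X)\otimes B$ of $T$, with $X\in\add M$, contributes the reflexive hull $(X\seg N)^{**}$.
\end{Prop}
\begin{proof}
\emph{Step 1: $T$ is tilting and $\Ga$ is Cohen-Macaulay.}
The complex $\Phi(\RcHom_\La(T,T))$ has cohomology in degrees $\leq0$, so its $R$-dual has cohomology in degrees $\geq0$. By Lemma \ref{basic}(3), both are concentrated in degree $0$. Hence $T$ is tilting and $\Ext_R^{>0}(\Ga,R)=0$, which means that $\Ga$ is maximal Cohen-Macaulay. Since $\D$ is idempotent complete, \cite{Ke} gives an equivalence $\mathbb F\colon\D\to\Kb(\proj^\Z\Ga)$ with $\mathbb FT=\Ga$.

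\emph{Step 2: $\Ga$ has finite global dimension.}
Enlarge the integer $c$ of Lemma \ref{basic}(1) so that $\Hom(T,E[j])$ and $\Hom(E,T[j])$ vanish for all sheaves $E$ and all $|j|>c$. Then each $\mathbb FE$ is isomorphic to a complex of projectives in cohomological degrees $[-c,c]$.

Let $X\in\md^\Z\Ga$ and $s=3c+1$. Let $P$ be the brutal truncation in degrees $[-s,0]$ of a projective resolution of $X$, and write $P=\mathbb FF$. The cohomology of $P$ lies in degrees $-s$ and $0$. Therefore $\Hom(E,F[j])=0$ for all sheaves $E$ when $-s+c<j<-c$. Taking for $E$ the sheaf of $j$-cocycles of $F$, we find that $F$ has no cohomology sheaves in this range. By Lemma \ref{basic}(1), the truncation triangle splits:
\[ F\simeq\tau_{\leq-s+c}F\oplus\tau_{\geq-c}F. \]
The images of the two summands under $\mathbb F$ have cohomology in degrees $\leq-s+2c<0$ and $\geq-2c>-s$, respectively. So the second image is $X$. Thus $X$ is a summand of $P$, and has projective dimension at most $s$. The graded global dimension of $\Ga$ is finite, and hence so is the ungraded one.

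\emph{Step 3: The reflexive module.}
Let $\mathcal H\in\coh V$ be the direct sum of the cohomology sheaves of $T\lotimes_\La(M\otimes N)$. For $0\leq b<g$, let $L^{(b)}$ be the reflexive hull of the $R$-module $H^0\Phi(\mathcal H(b,0))$. Functoriality gives a homomorphism of graded $R$-algebras
\[ \varphi\colon\Ga\longrightarrow\prod_{b=0}^{g-1}\End_R(L^{(b)}). \]
Both sides are reflexive, so $\varphi$ is bijective if it is bijective at every height one prime $\p$ of $R$.

Since $\p\neq\m$ and $\m\subset\m''S$, the scheme $\Spec S_\p$ maps into $V$. By \eqref{hom}, the module $\Hom_\D(T,T[j])_\p$ consists of the degree $0$ morphisms $T_\p\to T_\p[j]$ in the derived category of $\La_\p$-modules with the antidiagonal grading. By Lemma \ref{codim}, the $S_\p$-module $(M\otimes N)_\p$ is graded free. Tensoring with it and taking the parts of degrees $0,\ldots,g-1$ is therefore an equivalence from $\md^\Z\La_\p$ to a product of $g$ copies of $\md R_\p$.

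The $g$ components of $T_\p$ are complexes over a discrete valuation ring with no self-extensions in non-zero degrees. Each is thus a suspension of a free module, and this free module is $L^{(b)}_\p$. So $\varphi_\p$ is bijective. Each component is non-zero, because $\thick T$ contains all the $\La(b,0)$. It follows from Steps 1 and 2 that $L=L^{(0)}$ is an NCCR. The last assertion follows from the construction, \eqref{kunneth} and $H^0(U,N)=N$.
\end{proof}

\subsection{Gluing the layers}
The following lifting lemma is a graded form of silting reduction \cite[Section 3]{IY}. We include the short proof.

\begin{Lem}\label{glue}
Let $T\in\D$ be presilting, and let $G\in\D$ be presilting in $\D/\thick T$. Then there is an object $G'\in\D$, isomorphic to $G$ in $\D/\thick T$, such that $T\oplus G'$ is presilting and $\thick(T\oplus G')=\thick(T\oplus G)$.
\end{Lem}
\begin{proof}
Suppose that $\Hom(T,G[j])\neq0$ for some $j>0$. By Lemma \ref{basic}(2), there is a largest such $j$, and there is a morphism $T_0[-j]\to G$, with $T_0\in\add T$, which induces a surjection onto $\Hom(T,G[j])$. Since $T$ is presilting, its cone $G_1$ satisfies $\Hom(T,G_1[j'])=0$ for all $j'\geq j$. After finitely many such replacements, we have $\Hom(T,G[j])=0$ for all $j>0$.

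Dually, take the largest $j>0$ with $\Hom(G,T[j])\neq0$, and replace $G$ by the fibre of a left $(\add T[j])$-approximation $G\to T_0[j]$. This preserves the vanishing already obtained, because $\Hom(T,T_0[j-1+j'])=0$ for $j'>0$. After finitely many steps we reach an object $G'$ such that
\[ \Hom(T,G'[j])=0=\Hom(G',T[j])\qquad\text{for all }j>0. \]

Let $f\colon G'\to G'(n)[j]$ be a morphism with $j>0$. It vanishes in $\D/\thick T$, so it factors through an iterated extension $X$ of suspensions of objects of $\add T$. As $T$ is presilting, the extensions can be reordered to give a triangle $X'\to X\to X''\to X'[1]$. Here $X'$ is an iterated extension of objects in $\add T[l]$ with $l\leq0$, and $X''$ is one with $l>0$. Then $\Hom(G',X'')=0$ and $\Hom(X',G'[j])=0$, so $f=0$.
\end{proof}

We can now prove the main theorem. For the existence of an NCCR, only finitely many of the modules $\LL_i^j$ matter.

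\begin{Thm}\label{main}
Let $R'$ and $R''$ be Gorenstein cones with the same negative $a$-invariant, and let $R=R'\seg R''$. Let $M=M_1\oplus\cdots\oplus M_r$ be a graded NCCR of $R'$, and let $N$ be a positive tilting sheaf of $R''$. Suppose that $\LL_i^{-j}$ is positively graded for all $i$ and all $0\leq j\leq\dim R''-2$.
\begin{enumerate}
\item $R$ has a graded NCCR $L=L_1\oplus\cdots\oplus L_r$ with $L_1=(M_1\seg N)^{**}$.
\item If all the layers of $M$ are positively graded, then so are all the layers of $L$.
\item If $R'$ is a graded summand of $M_1$ and $R''$ is a graded summand of $N$, then $R$ is a graded summand of $L_1$. In particular $L$ is a CT module.
\end{enumerate}
\end{Thm}
\begin{proof}
Put $G_i=P_i\otimes B\in\D$ and $\D_{<i}=\thick(G_1\oplus\cdots\oplus G_{i-1})$. For $X,X'\in\Kb(\proj^\Z A)$, formulas \eqref{kunneth} and \eqref{hom} give
\[ \Hom_\D(X\otimes B,X'\otimes B[j])=\bigoplus_{q=0}^{d''-1}\Hom_A(X,X'[j-q])\seg H^q(U,B). \]
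Let $G_i^s=Q_i^{\geq-s}\otimes B$. For $h<i$, the formula shows that $\Hom_\D(G_h,G_i^s[j])=0$ unless $-s\leq j<-s+d''$. So Lemma \ref{colim} applies to $\D_{<i}$ and the sequence $G_i=G_i^0\to G_i^1\to\cdots$. Together with \eqref{layer}, it yields
\begin{equation}\label{key}
\Hom_{\D/\D_{<i}}(G_i,G_i[j])=\bigoplus_{q=0}^{d''-1}\LL_i^{j-q}\seg H^q(U,B).
\end{equation}
Let $j>0$. The terms with $q<j$ vanish because $\LL_i^{j-q}=0$. In the other terms $q>0$ and $0\leq q-j\leq d''-2$. There the first factor is positively graded by assumption, while the second lies in negative degrees by (N2). Hence \eqref{key} is zero, that is, $G_i$ is presilting in $\D/\D_{<i}$.

Starting with $T_1=G_1$ and applying Lemma \ref{glue} repeatedly, we obtain a presilting object $T=T_1\oplus\cdots\oplus T_r$ such that $T_i\simeq G_i$ in $\D/\D_{<i}$ and $\thick(T_1\oplus\cdots\oplus T_i)=\D_{<i+1}$ for all $i$. Since $\bigoplus_iG_i=\La$, Lemma \ref{basic}(4) shows that $T$ is silting. Proposition \ref{silt} now gives (1), and (3) follows.

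By the equivalence $\D\simeq\Kb(\proj^\Z\Ga)$ of Proposition \ref{silt}, the $i$-th layer of $L$ in cohomological degree $j$ is a direct summand of \eqref{key}. The latter is positively graded if $\LL_i$ is. This proves (2).
\end{proof}

\begin{Rem}\label{recover}
(1) Take $r=1$ and the module $N$ of Proposition \ref{beilinson}. Then, up to degree shifts of its summands, $L$ is the reflexive hull of $\bigoplus_{l=0}^{p-1}M(l)\seg M''$, which is the NCCR of \cite{Ha}.

(2) In \cite{Ha}, the fields $R'_0$ and $R''_0$ may be finite extensions of $k$. That setting reduces to ours. Indeed, $R'_0\otimes R''_0$ is a product of fields $K$, and $R$ is the product of the Segre products over $K$ of $R'\otimes_{R'_0}K$ and $R''\otimes_{R''_0}K$.

(3) If $\dim R''=2$, the hypothesis of Theorem \ref{main}(1) concerns only the rings $\LL_i^0$. It holds as soon as each indecomposable summand of $M$ separately has a positively graded endomorphism ring.
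\end{Rem}

\section{Automatic positivity of a layer}
In this section $k$ is algebraically closed, of any characteristic. Lenzing \cite{Le} showed that nilpotent elements of a Noetherian ring of finite global dimension are sums of commutators. Maps of negative degree are nilpotent, so this already restricts them. To reach the higher terms of a layer, we use $K$-theory in place of his trace argument.

\subsection{An obstruction to positivity}
A \emph{graded dg algebra} is a dg $k$-algebra $C$ with an additional internal $\Z$-grading preserved by the differential. Positivity always refers to the internal grading. Let $K^{\mathrm{gr}}(C)$ be the non-connective $K$-theory spectrum \cite{Sc} of the category $\per^\Z C$ of perfect graded dg modules. Let $y$ be a variable of internal degree $1$ and cohomological degree $0$. The map $K^{\mathrm{gr}}(C)\to K^{\mathrm{gr}}(C[y])$ is split by $y\mapsto0$, and we denote its cofibre by $\cN(C)$.

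\begin{Lem}\label{vanish}
We have $\cN(C)=0$ in each of the following cases.
\begin{enumerate}
\item $H^*(C)$ is positively graded.
\item $C$ is an ordinary Noetherian graded ring of finite global dimension.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The degree shifts of $C$ generate a $\Z$-indexed semi-orthogonal decomposition of $\per^\Z C$, all of whose components are equivalent to $\per C_0$. The same holds for $C[y]$, and $C_0\to C[y]_0$ is a quasi-isomorphism. The claim follows since $K$-theory is additive and commutes with filtered unions.

(2) This is Quillen's proof of homotopy invariance \cite[\S6]{Qu}, with one more grading. Adjoin a variable $z$ of internal degree $0$, and give $C[y]$ and $C[y,z]$ a second grading by polynomial degree. For all the rings involved, the $K$-groups are those of the abelian categories of finitely generated graded modules, and the negative ones vanish \cite{Sc}. By the argument of (1) for the second grading, both $\md^{\Z^2}C[y]$ and $\md^{\Z^2}C[y,z]$ have $K$-groups $K_*^{\mathrm{gr}}(C)[t^{\pm1}]$. The quotient of $\md^{\Z^2}C[y,z]$ by the $z$-power torsion modules is $\md^\Z C[y]$. By d\'evissage and localization, $K_*^{\mathrm{gr}}(C[y])$ is the cokernel of the injective endomorphism $1-t$ of $K_*^{\mathrm{gr}}(C)[t^{\pm1}]$, which is $K_*^{\mathrm{gr}}(C)$.
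\end{proof}

We shall prove a converse of (1) for local algebras. It uses the following theorem of Waldhausen \cite[Propositions 1.1, 1.2]{Wa}. Let $E\to E'$ be a morphism of dg rings concentrated in non-positive cohomological degrees, whose fibre $I$ has cohomology only in degrees $\leq-j$, where $j\geq1$. Then there is a natural isomorphism
\begin{equation}\label{wald}
\pi_{j+1}\operatorname{fib}\big(K(E)\to K(E')\big)\simeq H^{-j}(I)/[H^0(E),H^{-j}(I)],
\end{equation}
given by the trace. Passing to the colimit over finite sets of objects gives the same statement for dg categories. The right-hand side is then the sum over all objects $a$ of the groups $H^{-j}I(a,a)$, modulo commutators.

\begin{Prop}\label{local}
Let $C$ be a graded dg algebra concentrated in non-positive cohomological degrees, such that the internal degrees of each $H^j(C)$ are bounded below. Suppose that $H^0(C)=k\oplus J$ for a graded ideal $J$ such that, for each $n$, we have $(J^s)_n=0$ for $s\gg0$. If $\cN(C)=0$, then $H^*(C)$ is positively graded.
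\end{Prop}
\begin{proof}
Write $H^j=H^j(C)$. Let $x\in J$ have degree $-n<0$. Then $x$ is nilpotent, so $1+xy^n$ is an automorphism of $C[y]$ in $\per^\Z C[y]$. Its class in $K_1^{\mathrm{gr}}(C[y])$ is killed by $y\mapsto0$, and is therefore zero. Taking the determinant over the commutative ring $(H^0/J^2)[y]$, we get $x\in J^2$. Thus $J/J^2$ is positively graded. By the assumption on the powers of $J$, homogeneous lifts of a basis of $J/J^2$ generate the algebra $H^0$. So $H^0$ is positively graded.

Now let $j\geq1$, and suppose that $H^0,\ldots,H^{-j+1}$ are positively graded. For the truncation $C'=\tau_{>-j}C$ we have $\cN(C')=0$ by Lemma \ref{vanish}(1). Since also $\cN(C)=0$, the natural map from the relative $K^{\mathrm{gr}}$-groups of $C\to C'$ to those of $C[y]\to C'[y]$ is bijective.

Apply \eqref{wald} to the dg categories formed by the degree shifts of the free modules of rank one. Forgetting which shift is used, we obtain a surjection from the $(j+1)$-st relative group of $C[y]\to C'[y]$ onto
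\[ \bigoplus_{n\geq0}\big(H^{-j}/[H^0,H^{-j}]\big)_{-n}\,y^n. \]
The relative group of $C\to C'$ is mapped into the summand with $n=0$. Hence the other summands vanish, and
\[ (H^{-j})_{<0}\subset[H^0,H^{-j}]\subset JH^{-j}+H^{-j}J. \]
Suppose that the lowest non-zero homogeneous component $X$ of $H^{-j}$ has negative degree. As $J$ is positively graded, we get $X=J_0X+XJ_0$. Since $J_0$ is nilpotent, this forces $X=0$, a contradiction. So $H^{-j}$ is positively graded, and the result follows by induction.
\end{proof}

\subsection{Application to layers}
\begin{Thm}\label{free}
Let $M=M_1\oplus\cdots\oplus M_r$ be a finitely generated graded module over a Gorenstein cone $(R,\m)$, such that $\End_R(M)$ has finite global dimension. Let $i$ be an index such that $M_i$ is indecomposable. If $\LL_h$ is positively graded for all $h\neq i$, then so is $\LL_i$.
\end{Thm}
\begin{proof}
Put $A_h=\End_R(M_1\oplus\cdots\oplus M_h)$, and let $e\in A_h$ be the idempotent of $M_{<h}$. Let $C_h$ be the dg quotient \cite{Dr} of $A_h$ by $e$. It is a graded dg algebra in non-positive cohomological degrees with $H^*(C_h)=\LL_h$. As a complex, it is quasi-isomorphic to the cone of $A_he\lotimes_{A_{h-1}}eA_h\to A_h$, so its formation commutes with $-\otimes k[y]$. The sequence
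\[ \per^\Z A_{h-1}\longrightarrow\per^\Z A_h\longrightarrow\per^\Z C_h \]
is exact up to direct summands, and so is its analogue with $y$ adjoined. The localization theorem \cite{Sc} gives fibre sequences
\[ \cN(A_{h-1})\longrightarrow\cN(A_h)\longrightarrow\cN(C_h). \]
By Lemma \ref{vanish}, we have $\cN(A_r)=0$, and $\cN(C_h)=0$ for $h\neq i$. Ascending induction from $A_0=0$ gives $\cN(A_{i-1})=0$, and descending induction from $A_r$ gives $\cN(A_i)=0$. Therefore $\cN(C_i)=0$.

It remains to check the other hypotheses of Proposition \ref{local}. We may assume $\LL_i^0\neq0$, for otherwise $\LL_i=0$. Each $\LL_i^j$ is bounded below by \eqref{layer}. The ring $\LL_i^0$ is a quotient of $E=\End_R(M_i)$. Since $M_i$ is indecomposable and not isomorphic to any of its non-trivial shifts, the subspace $J=\rad E_0\oplus\bigoplus_{n\neq0}E_n$ is an ideal, and $E=k\oplus J$. The image of $J$ in the finite dimensional algebra $E/\m E$ is an ideal spanned by nilpotent elements, hence is nilpotent. So some power of $J$ lies in $\m E$, and high powers of $J$ vanish in any given degree. These properties pass to $\LL_i^0$.
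\end{proof}

\begin{Cor}\label{rank}
A graded NCCR of a Gorenstein cone with at most one indecomposable summand of rank $>1$ is positively stratified. Consequently, let $R_1,\ldots,R_t$ be Gorenstein cones with the same negative $a$-invariant. If $R_1$ has such an NCCR and $R_2,\ldots,R_t$ have positive tilting sheaves, then $R_1\seg\cdots\seg R_t$ has an NCCR.
\end{Cor}
\begin{proof}
Let $I_1,\ldots,I_s$ be the summands of rank one, and let $n_{ab}$ be the lowest degree of $\Hom(I_a,I_b)$. Non-zero maps between these modules are injective, so $n_{1b}\leq n_{1a}+n_{ab}$. Shift each $I_b$ so that $n_{1b}=0$. Then all the $n_{ab}$ are non-negative, so $\End(\bigoplus_aI_a)$ is positively graded.

Now decompose the NCCR into $I_1,\ldots,I_s$, followed by the remaining summand if there is one. The layers of this decomposition are unaffected by the shifts just made. For the first $s$ layers, the complexes in \eqref{layer} can be chosen with terms generated in non-negative degrees, so these layers are positively graded. The last layer is positively graded by Theorem \ref{free}. For the second assertion, apply Theorem \ref{main}(1) and (2) $t-1$ times.
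\end{proof}

\section{Weighted Grassmannians}
Let $k=\C$ and $2\leq m\leq n-2$. Let $X=\Gr(m,n)$, with tautological sequence
\[ 0\longrightarrow\cK\longrightarrow\C^n\otimes\cO_X\longrightarrow\cQ\longrightarrow0, \]
where $\cQ$ has rank $m$ and $\cO(1)=\det\cQ$. The Pl\"ucker algebra $R=\bigoplus_{l\geq0}H^0(X,\cO(l))$ is generated by the coordinates $p_I$, where $I$ runs over the $m$-element subsets of $\{1,\ldots,n\}$. The diagonal torus of $\mathrm{GL}_n$ grades $R$ by weights $\alpha\in\Z^n$, and the weight of $p_I$ is the indicator vector $e_I$.

We call $a\in\mathbb Q^n$ \emph{admissible} if $a\cdot e_I$ is a positive integer for every $I$. Some of the $a_i$ may be negative. Giving degree $a\cdot\alpha$ to the elements of weight $\alpha$ makes $R$ a Gorenstein cone $R(a)$ of $a$-invariant $-m\sum_ia_i$. These are the coordinate rings of the weighted Grassmannians of Corti--Reid \cite{CR}.

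\subsection{Positivity of the layers}
For a partition $\la$ put $M_\la=\bigoplus_lH^0(X,S^\la\cQ(l))$, where $S^\la$ is the Schur functor. It is a $\Z$-graded $R(a)$-module if the weight $\alpha$ is given the degree $a\cdot\alpha-|\la|a_1$. Let $\mathcal P$ be the set of partitions $(\la_1,\ldots,\la_m)$ with $\la_i\leq(n-m)(m-i)/m$ for all $i$. Doyle \cite{Do}, building on Fonarev \cite{Fo}, proved that $M=\bigoplus_{\la\in\mathcal P}M_\la$ is an NCCR of $R$ when $m$ and $n$ are coprime. Choose a total order on $\mathcal P$ along which $|\la|$ is non-decreasing. The first summand is then $R$.

\begin{Thm}\label{Gr}
Suppose that $m$ and $n$ are coprime. For every admissible $a$, all the layers of the CT module $M=\bigoplus_{\la\in\mathcal P}M_\la$ over $R(a)$ are positively graded.
\end{Thm}
\begin{proof}
We compute the layers from two families of generators, one built from $\cQ$ and one from $\cK$. The same two families underlie the derived equivalence between dual NCCRs in \cite{Do}. By Bott's theorem \cite[Chapter 4]{We}, for a dominant weight $\nu$ of $\mathrm{GL}_m$ with $\nu_m\geq-(n-m)$ we have
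\begin{equation}\label{bott}
H^{>0}(X,S^\nu\cQ)=0,\qquad H^0(X,S^\nu\cQ)=\begin{cases}S^\nu\C^n&\text{if }\nu_m\geq0,\\0&\text{otherwise.}\end{cases}
\end{equation}
The same holds for $\cK^*$ and $(\C^n)^*$, with $m$ and $n-m$ interchanged.

Let $\pi\colon Z\to X$ be the total space of $\cO(-1)$. For equivariant bundles $\cE$ and $\cE'$ on $X$, the space
\[ \Ext^*_Z(\pi^*\cE,\pi^*\cE')=\bigoplus_{l\geq0}\Ext^*_X(\cE,\cE'(l)) \]
is graded by pairs $(\alpha,l)\in\Z^n\times\Z$. Take $\cE=S^\la\cQ$ and $\cE'=S^\mu\cQ$ with $\la,\mu\in\mathcal P$. By \eqref{bott} there are no higher extensions, and the pairs that occur satisfy
\begin{equation}\label{first}
\alpha_j\geq0\ \text{ for all }j,\qquad \sum_j\alpha_j=ml+|\mu|-|\la|.
\end{equation}
Since $\mu_m=0$, we also have $\Hom_X(\cE,\cE'(l))=0$ for $l<0$. The space above is therefore $\Hom_R(M_\la,M_\mu)$. So $M_\la\mapsto\pi^*S^\la\cQ$ gives a full embedding of $\Kb(\add M)$ into the derived category of $Z$, compatible with the $(\Z^n\times\Z)$-gradings.

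Let $\la'$ be the transpose of $\la$. The Schur complex \cite[Section 2.4]{We} of $\C^n\otimes\cO_X\to\cQ$ is an equivariant right resolution of $S^{\la'}\cK$. Its last term is $S^\la\cQ$, in cohomological degree $|\la|$, and its other terms are sums of bundles $S^\nu\cQ$ with $\nu\subsetneq\la$. These $\nu$ belong to $\mathcal P$ and precede $\la$. Thus $K_\la=\pi^*S^{\la'}\cK[|\la|]$ is isomorphic to $\pi^*S^\la\cQ$ modulo the earlier objects, and each initial segment of the two families generates the same thick subcategory. We have $\cO(1)=\det\cK^*\otimes\det\C^n$, and all the weights of a polynomial functor of $(\C^n)^*$ are non-positive. So \eqref{bott} for $\cK^*$ shows that the pairs occurring in $\Ext_Z^*(K_\la,K_\mu)$ satisfy
\begin{equation}\label{second}
\alpha_j\leq l\ \text{ for all }j.
\end{equation}

By Drinfeld's construction of the dg quotient \cite{Dr}, the layer $\LL_\la$ is the cohomology of a complex with an exhaustive increasing filtration. The subquotients are suspensions of tensor products of morphism complexes along paths from $\la$ to $\la$ through earlier indices. This description is valid for either family of generators. Adding \eqref{first} or \eqref{second} along a path, we find that every pair occurring in $\LL_\la$ satisfies
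\[ 0\leq\alpha_j\leq l\ \text{ for all }j,\qquad\sum_j\alpha_j=ml. \]
These conditions say that $\alpha$ lies in the convex hull of the vectors $le_I$, with $l\geq0$. Hence $a\cdot\alpha\geq0$ for every admissible $a$.
\end{proof}

\subsection{Non-existence of positive NCCRs}
We now take
\[ a_i=3/m+w_i,\qquad (w_1,\ldots,w_n)=(-2,2,0,\ldots,0). \]
The Pl\"ucker coordinates then have degrees $1$, $3$ and $5$, and the $a$-invariant is $-3n$.

\begin{Thm}\label{no}
Let $F$ be a graded reflexive $R(a)$-module such that $\Ga=\End_R(F)$ is maximal Cohen-Macaulay and positively graded. Then $F$ is free. In particular, $R(a)$ has no positive NCCR.
\end{Thm}
\begin{proof}
Let $\m$ be the graded maximal ideal of $R$, and let $U$ be the punctured spectrum, which is smooth. By \cite[Theorem 4.4]{AG}, the restriction $\cE$ of $F$ to $U$ is locally free. We regard a point of $U$ as a surjection $x\colon\C^n\to\C^m$, with columns $x_1,\ldots,x_n$, up to the action of $\mathrm{SL}_m$. The group $\mathrm{SL}_n$ acts transitively on $U$ with connected stabilizers, so $U$ is simply connected. The matrix unit $E_{ij}\in\mathfrak g=\mathfrak{sl}_n$ acts on $R$ as the derivation $x_i\,\partial/\partial x_j$, which has degree $w_i-w_j$. Thus $\mathfrak g$ is graded in degrees $[-4,4]$.

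\emph{Step 1: The action of $\mathfrak g$ lifts to $F$, compatibly with degrees.}
Let $\mathfrak a$ be the graded Lie algebra of pairs $(v,\nabla)$, where $v\in\mathfrak g$ and $\nabla$ is a linear operator on $F$ with $\nabla(fs)=v(f)s+f\nabla(s)$. Since $H^1(U,\mathcal{E}nd\,\cE)=H^2_\m(\Ga)=0$, the Atiyah sequence of $\cE$ is exact on global sections. This gives an exact sequence $0\to\Ga\to\mathfrak a\to\mathfrak g\to0$.

The subspace $\m^9\Ga$ is a graded ideal of $\mathfrak a$ of finite codimension. By Mostow's theorem \cite{Mo}, a finite dimensional complex Lie algebra has a Levi subalgebra stable under any given reductive group of automorphisms. Hence $\mathfrak a/\m^9\Ga\to\mathfrak g$ has a section which is a homomorphism of graded Lie algebras. The map $\mathfrak a\to\mathfrak a/\m^9\Ga$ is bijective in degrees $\leq8$, so this section lifts to a graded homomorphism $v\mapsto(v,\nabla_v)$ from $\mathfrak g$ to $\mathfrak a$.

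\emph{Step 2: The stabilizers act trivially on the fibres of $\cE$.}
Let $\mathfrak h$ be the kernel of the surjection from $\cO_U\otimes\mathfrak g$ onto the tangent bundle. Its fibre $\mathfrak h_x$ consists of the matrices which preserve $\Ker x$ and induce traceless maps on $\Ker x$ and on $\C^m$. Thus
\[ \mathfrak h_x\simeq(\mathfrak{sl}_m\oplus\mathfrak{sl}_{n-m})\ltimes\Hom(\C^m,\Ker x), \]
which is a perfect Lie algebra. Sending $\sum f_i\otimes v_i$ to $\sum f_i\nabla_{v_i}$ defines a degree-preserving bundle map $\rho\colon\mathfrak h\to\mathcal{E}nd\,\cE$. On each fibre it is a representation $\rho_x$ of $\mathfrak h_x$.

Put $I=\{1,3,4,\ldots,m+2\}$, and let $\sum_{i\in I}\varepsilon_ip_{I\setminus i}\,x_i=0$ be Cramer's relation, where $\varepsilon_i=\pm1$. Consider the elements
\[ \theta_1=\sum_{j\neq1}\det(x_1,x_j,x_3,\ldots,x_m)\otimes E_{1j},\qquad \theta_2=\sum_{i\in I}\varepsilon_ip_{I\setminus i}\otimes E_{i2} \]
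of $R\otimes\mathfrak g$. Their degrees are $3+2w_1=-1$ and $3+w_1-w_2=-1$.

The matrix $\theta_1(x)$ kills $\Ker x$, and it induces on $\C^m$ the nilpotent map $z\mapsto\det(x_1,z,x_3,\ldots,x_m)x_1$. The matrix $\theta_2(x)$ is $v\mapsto v_2\kappa$, where $\kappa\in\Ker x$ is the vector of coefficients of Cramer's relation. It induces zero on $\C^m$, and it is nilpotent because $\kappa_2=0$. So $\theta_1$ and $\theta_2$ are sections of $\mathfrak h$. For general $x$, they have non-zero images in $\mathfrak{sl}_m$ and in $\mathfrak{sl}_{n-m}$, respectively.

Both $\rho(\theta_1)$ and $\rho(\theta_2)$ lie in $\Ga_{-1}=0$. For general $x$, the ideal $\Ker\rho_x$ therefore maps onto $\mathfrak{sl}_m\oplus\mathfrak{sl}_{n-m}$. The quotient $\mathfrak h_x/\Ker\rho_x$ is then both abelian and perfect, hence zero. Thus $\rho=0$.

\emph{Step 3: The conclusion.}
Since $\rho=0$, the operators $\nabla_v$ come from a connection on $\cE$. It is flat, because $v\mapsto\nabla_v$ preserves brackets and $\mathfrak g$ spans the tangent spaces. As $U$ is simply connected, $\cE$ is analytically trivial. A reflexive sheaf on a normal analytic space is determined by its restriction to the complement of a closed analytic subset of codimension $\geq2$. So the analytification of $F$ is free. Hence $F_\m$ is free, and so is the graded module $F$. Since $R$ is singular, a free module is not an NCCR.
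\end{proof}

\begin{Ex}\label{both}
Let $R'$ be the ring $R(a)$ of Theorem \ref{no} for $\Gr(2,5)$. It has $a$-invariant $-15$ and no positive NCCR. By Theorems \ref{main} and \ref{Gr} and Proposition \ref{beilinson}, the ring $R'\seg R''$ has a CT module whenever $R''$ has $a$-invariant $-15$ and a positive CT module. For instance, $R''$ can be any polynomial ring in at least two variables whose degrees add up to $15$.

We may also take
\[ R''=\C[z_0,\ldots,z_{16}]/(z_0^2+\cdots+z_{16}^2),\qquad\deg z_i=1, \]
which has $a$-invariant $-15$. It is an isolated hypersurface singularity of even dimension greater than $3$, so it has no NCCR by Dao's theorem \cite{Da}. By Example \ref{kapranov}, it has a positive tilting sheaf with $R''$ as a summand. Therefore $R'\seg R''$ has a CT module, although neither factor satisfies the hypothesis of \cite{Ha}.
\end{Ex}

\end{document}
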